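\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\PE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\tolaw}{\stackrel{\mathcal{L}}{\longrightarrow}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The cumulated Lomb-Scargle frequency estimator]
{A short proof of the limit theorems for the cumulated Lomb-Scargle
frequency estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frequency estimation; Renewal sampling; Cumulated Lomb-Scargle
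periodogram; Martingale approximation.}

\begin{abstract}
A periodic function of unknown shape is observed in noise at the epochs of a
renewal process. L\'evy-Leduc, Moulines and Roueff showed that the maximizer of
the cumulated Lomb-Scargle periodogram estimates its frequency consistently and
is asymptotically Gaussian at the rate $n^{3/2}$. We derive both results from
one martingale decomposition and one elementary pathwise lemma. The proof also
needs weaker assumptions. In particular, the inter-arrival times need only have
a finite mean, and their law need not have an absolutely continuous part.
\end{abstract}

\maketitle

\section{Introduction}

Periodic phenomena, such as the brightness of a variable star, are often
recorded at irregular times. A standard model for such data is
\begin{equation}\label{eq:model}
Y_j=s_\star(X_j)+\varepsilon_j,\qquad j=1,\dots,n,
\end{equation}
where the $X_j$ are the epochs of a renewal process, the $\varepsilon_j$ are
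errors, and neither the shape nor the frequency of the periodic function
$s_\star$ is known. For equally spaced times, the theory of periodogram
maximizers goes back to Walker~\cite{walker} and Hannan~\cite{hannan}, and
Quinn and Thomson~\cite{qt} extended it to sums over harmonics. For unequally
spaced times, see Reimann~\cite{reimann} and the efficient least-squares
estimator of Hall, Reimann and Rice~\cite{hrr}. L\'evy-Leduc, Moulines and
Roueff~\cite{lmr} proposed to maximize the cumulated Lomb-Scargle periodogram
\begin{equation}\label{eq:clsp}
\Lambda_n(f)=\sum_{k=1}^{K_n}\Big|\frac1n\sum_{j=1}^n
Y_j\,\rme^{-2\rmi\pi kfX_j}\Big|^2,\qquad K_n\to\infty .
\end{equation}
They proved consistency and, as their main result, an asymptotic linearization
with a central limit theorem. Their proof treats signal and noise separately.
It uses exponential inequalities for both, moment bounds for the derivatives of
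an empirical characteristic function, an analysis of $\Lambda_n$ inside and
outside shrinking neighbourhoods of the rational multiples of the true
frequency, and a functional central limit theorem for Harris chains.

This note gives a shorter proof, based on three observations.
\begin{enumerate}[(i)]
\item After removal of at most one slowly oscillating term, the sum
$\sum_jY_j\rme^{-\rmi uX_j}$ is a martingale plus a bounded quantity, uniformly
in $u\in\rset$. This handles signal and noise together.
\item What remains of $\Lambda_n(f)$ is the energy of $s_\star$, with each
harmonic multiplied by a weight in $[0,1]$. At a maximizer all the weights must
tend to one, and this gives the almost sure rate $o(1/n)$ at once. Rational
multiples of the frequency need no separate treatment.
\item Since the $X_j$ are nondecreasing, partial summation turns (i) into bounds
on derivatives. Centering the $X_j$ then reduces the score to a single term.
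\end{enumerate}
The tools are classical. The martingale decomposition is that of Gordin and
Lif\v{s}ic~\cite{gl}. It appears, with the same solution of the Poisson
equation, in \cite[Proposition~1]{lmr}, and a related martingale is used in
\cite[Lemma~2]{lmr}. Union bounds over a grid of frequencies are also used
in~\cite{lmr}. The plan of proving the rate $o(1/n)$ and then expanding the
score is that of \cite{walker,hannan,qt,lmr}. For other limit theorems on
periodic functions evaluated along a random walk, see Berkes and
Borda~\cite{bb}. No result of these papers is used below. Beyond the strong law
of large numbers, we rely only on Burkholder's inequality and the martingale
central limit theorem.

Section~\ref{sec:main} states the two theorems, outlines their proofs and
compares them with those of~\cite{lmr}. Section~\ref{sec:proofs} supplies all
the details. For numerical experiments with the estimator we refer
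to~\cite{lmr}.

\section{Main results}\label{sec:main}

For a $1/f_\star$-periodic function $g$, write
$c_k(g)=f_\star\int_0^{1/f_\star}g(t)\rme^{-2\rmi\pi kf_\star t}\,dt$. As
in~\cite{lmr}, a function with summable Fourier coefficients is identified with
the sum of its Fourier series. We work under three assumptions.
\begin{enumerate}[(H1)]
\item The function $s_\star$ is real, non-constant and periodic, with smallest
period $1/f_\star$, and $\sum_{k\in\zset}|c_k(s_\star)|<\infty$.
\item $X_0=0$ and $X_j=V_1+\dots+V_j$, where the $V_j\ge0$ are i.i.d.\ with
finite mean $\mu$. The function $\Phi(t)=\PE[\rme^{\rmi tV_1}]$ satisfies
$\sup_{|t|\ge\delta}|\Phi(t)|<1$ for every $\delta>0$. In particular $\mu>0$.
\item The $\varepsilon_j$ are i.i.d., centered and independent of $(V_j)$. They
have variance $\sigma_\star^2>0$ and finite moments of all orders.
\end{enumerate}
Fix $0<\fmin<\fmax$ such that $s_\star$ is $1/f$-periodic for exactly one
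$f\in[\fmin,\fmax]$, and call this value $f_0$. Let $\hat f_n$ be any measurable
maximizer of $\Lambda_n$ over $[\fmin,\fmax]$.

\begin{theo}\label{theo:cons}
Assume (H1)--(H3). If $K_n\to\infty$ and $K_n=O(n^{1-\beta})$ for some
$\beta>0$, then
\begin{equation}\label{eq:cons}
n(\hat f_n-f_0)\to0\quad\text{a.s.}
\end{equation}
\end{theo}

\begin{proof}[Proof (outline; details in Section~\ref{sec:cons})]
Let $\varphi_n(u)=n^{-1}\sum_{j=1}^n\rme^{\rmi uX_j}$. By
Lemma~\ref{lem:mart}, $\Lambda_n(f)$ is close, uniformly over a fine grid, to a
weighted sum of the energies of the harmonics $pf_0$. The weight of $pf_0$ is
$|\varphi_n(2\pi(pf_0-kf))|^2$ if some $kf$ with $k\le K_n$ is near $pf_0$, and
zero otherwise. Comparison with $f=f_0$ shows that, near $\hat f_n$, the weight
of every harmonic present in $s_\star$ tends to one. By Lemma~\ref{lem:path},
each such harmonic is within $o(1/n)$ of a multiple of $\hat f_n$. This forces
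\eqref{eq:cons}.
\end{proof}

\begin{remark}
Theorem~1 of~\cite{lmr} assumes Gaussian errors and
$K_n\{n^{-1/2+\beta}+\sum_{|k|>n^\beta}|c_k(s_\star)|\}\to0$ for some $\beta>0$.
Its hypotheses therefore imply ours. It asserts that
$\hat f_n-f_0=o_p(n^{-1+\alpha})$ for all $\alpha>0$, and that \eqref{eq:cons}
holds if $\PE[V_1^2]<\infty$. Both assertions follow from
Theorem~\ref{theo:cons}.
\end{remark}

For the central limit theorem, put
\[
J=\sum_{k\in\zset}|c_k(\dot s_\star)|^2,\qquad
I_\star=\frac{\mu^2}{12\sigma_\star^2f_\star}\int_0^{1/f_\star}\dot s_\star^2(t)\,dt
=\frac{\mu^2J}{12\sigma_\star^2f_\star^2},
\]
\[
\Gamma=\sum_{k\ne0}|c_k(s_\star\dot s_\star)|^2\,
\frac{1-|\Phi(2\pi kf_\star)|^2}{|1-\Phi(2\pi kf_\star)|^2},\qquad
T_n=n^{-3/2}\sum_{j=1}^n\Big(j-\frac n2\Big)\dot s_\star(X_j)
\big(\varepsilon_j+s_\star(X_j)\big).
\]

\begin{theo}\label{theo:clt}
Assume (H1)--(H3), $\sum_k|k|\,|c_k(s_\star)|<\infty$ and $\fmin<f_0<\fmax$. If
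$K_n\to\infty$ and $K_n=o(n^{1/5})$, then
\begin{equation}\label{eq:lin}
n^{3/2}(\hat f_n-f_0)=\frac{\mu f_0}{\sigma_\star^2f_\star^2I_\star}\,T_n+o_p(1)
\end{equation}
and
\begin{equation}\label{eq:clt}
n^{3/2}(\hat f_n-f_0)\frac{f_\star}{f_0}\tolaw\mathcal N(0,\check\sigma^2),
\qquad
\check\sigma^2=I_\star^{-1}\Big\{1+\frac{\Gamma}{\sigma_\star^2J}\Big\}.
\end{equation}
\end{theo}

\begin{proof}
Set $\omega_0=2\pi f_0$, $G_n(\theta)=\Lambda_n(f_0+\theta/(2\pi n))$ and
$\hat\theta_n=2\pi n(\hat f_n-f_0)$. By Theorem~\ref{theo:cons},
$\hat\theta_n\to0$ a.s. Sections~\ref{sec:score}--\ref{sec:gauss} establish that
\begin{gather}
\sqrt n\,\dot G_n(0)=\frac{\mu}{\omega_0}\,T_n+o_p(1),\label{eq:score}\\
H_n:=-\int_0^1\ddot G_n(x\hat\theta_n)\,dx
=\frac{\mu^2J}{12\,\omega_0^2}+o_p(1),\label{eq:curv}\\
T_n\tolaw\mathcal N\big(0,(\sigma_\star^2J+\Gamma)/12\big).\label{eq:gauss}
\end{gather}
With probability tending to one, $\hat f_n$ is an interior maximizer, and then
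$0=\dot G_n(\hat\theta_n)=\dot G_n(0)-H_n\hat\theta_n$. Hence
\[
n^{3/2}(\hat f_n-f_0)=\frac{\sqrt n\,\hat\theta_n}{2\pi}
=\frac{12f_0}{\mu J}\,T_n+o_p(1),
\]
which is \eqref{eq:lin}. Now \eqref{eq:clt} follows from \eqref{eq:gauss}, since
$(12f_\star/(\mu J))^2(\sigma_\star^2J+\Gamma)/12=\check\sigma^2$.
\end{proof}

\begin{remark}
Theorem~2 of~\cite{lmr} asserts \eqref{eq:lin} and \eqref{eq:clt} under stronger
assumptions: the errors are Gaussian, $\PE[V_1^4]<\infty$, the law of $V_1$ has
an absolutely continuous part, $\sum_k|k|^3|c_k(s_\star)|<\infty$, and
$K_n=o(n^\epsilon)$ for every $\epsilon>0$.
\end{remark}

\begin{remark}
The condition $\fmin<f_0<\fmax$ is implicit in~\cite{lmr}, where the derivative
of $\Lambda_n$ is taken to vanish at $\hat f_n$. It is necessary for
\eqref{eq:clt}, since otherwise $\hat f_n-f_0$ has a fixed sign. Relations
\eqref{eq:score}--\eqref{eq:gauss} do not use it, so they also settle the
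endpoint case. If $f_0=\fmin$, then with probability tending to one $H_n>0$, and
either $\hat\theta_n>0$ and $\dot G_n(0)=H_n\hat\theta_n$, or $\hat\theta_n=0$
and $\dot G_n(0)\le0$. Thus \eqref{eq:lin} holds with $\max(T_n,0)$ in place of
$T_n$. If $f_0=\fmax$, it holds with $\min(T_n,0)$.
\end{remark}

\section{Detailed proofs}\label{sec:proofs}

Write $\cF_j=\sigma(V_i,\varepsilon_i:i\le j)$, and let $\|\cdot\|_r$ be the
$L^r(\PP)$ norm. Constants $C$ and $C_r$ may change from line to line. They do
not depend on $n$, $k$, $u$, $\theta$ or $L$.

\subsection{Technical lemmas}

We use two standard facts about $(\cF_j)$-martingale differences.
\begin{enumerate}[(A)]
\item If $(m_j)$ are complex martingale differences and $r\ge2$, then
\[
\Big\|\max_{l\le n}\big|\textstyle\sum_{j\le l}m_j\big|\Big\|_r
\le C_r\sqrt n\,\max_{j\le n}\|m_j\|_r .
\]
This combines the inequalities of Doob and Burkholder
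\cite[Theorems~2.2 and~2.10]{hh} with that of Minkowski.
\item Let $(m_{n,j})_{j\le n}$ be real martingale differences for each $n$. If
$\sum_j\PE[m_{n,j}^2|\cF_{j-1}]$ tends in probability to a constant $\tau^2$ and
$\sum_j\PE[m_{n,j}^4]\to0$, then $\sum_jm_{n,j}\tolaw\mathcal N(0,\tau^2)$
\cite[Corollary~3.1]{hh}.
\end{enumerate}
We also use partial summation: if $S_l=\sum_{j\le l}\xi_j$, then
\begin{equation}\label{eq:abel}
\sum_{j=1}^ny_j\xi_j=y_nS_n-\sum_{j<n}(y_{j+1}-y_j)S_j ,
\end{equation}
and the modulus of this sum is at most
$(|y_n|+\sum_{j<n}|y_{j+1}-y_j|)\max_{l\le n}|S_l|$.

For a bounded measurable function $h$, let $Ph(x)=\PE[h(x+V_1)]$.

\begin{lemma}\label{lem:mart}
Assume (H2) and (H3). Let $g(x)=\sum_p\alpha_p\rme^{\rmi\lambda_px}$, where the
$\lambda_p$ are real, $|\lambda_p|\ge\delta>0$ and $\sum_p|\alpha_p|\le A$. Let
$b$ be a measurable function with $|b|\le A$. Put
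\[
\xi_j=g(X_j)+\varepsilon_jb(X_j),\qquad
h(x)=\sum_p\frac{\alpha_p\,\rme^{\rmi\lambda_px}}{1-\Phi(\lambda_p)} .
\]
Then $m_j=h(X_j)-Ph(X_{j-1})+\varepsilon_jb(X_j)$ is a martingale difference
sequence, and
\begin{equation}\label{eq:decomp}
\xi_j=m_j+Ph(X_{j-1})-Ph(X_j).
\end{equation}
For every $r\ge2$, there is $C_r$, depending only on $r$, $\delta$, $A$ and the
laws of $V_1$ and $\varepsilon_1$, such that
\[
\sup_j\|m_j\|_r\le C_r,\qquad
\Big\|\max_{l\le n}\big|\textstyle\sum_{j\le l}\xi_j\big|\Big\|_r\le C_r\sqrt n .
\]
\end{lemma}

\begin{proof}
By (H2), the series for $h$ converges absolutely, and $|h|$ and $|Ph|$ are at
most $A/(1-\sup_{|t|\ge\delta}|\Phi(t)|)$. This bounds $\|m_j\|_r$. Since $V_j$,
$\varepsilon_j$ and $\cF_{j-1}$ are independent, $\PE[m_j|\cF_{j-1}]=0$. The
operator $P$ multiplies $\rme^{\rmi\lambda x}$ by $\Phi(\lambda)$, so $h-Ph=g$,
which is \eqref{eq:decomp}. The last two terms of \eqref{eq:decomp} telescope,
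and (A) gives the maximal inequality.
\end{proof}

The second lemma concerns small frequencies. Recall that
$\varphi_n(u)=n^{-1}\sum_{j=1}^n\rme^{\rmi uX_j}$.

\begin{lemma}\label{lem:path}
Assume (H2). There exist a constant $\delta_0>0$ and an event of probability one
on which the following holds: every sequence $(u_n)$ in $[-\delta_0,\delta_0]$
with $|\varphi_n(u_n)|\to1$ satisfies $nu_n\to0$.
\end{lemma}

\begin{proof}
Let $\tau_L=\PE[V_1\mathbf 1_{\{V_1>L\}}]$. Work on the event that $X_n/n\to\mu$
and $n^{-1}\sum_{j\le n}V_j\mathbf 1_{\{V_j>L\}}\to\tau_L$ for all integers
$L\ge1$. The integral of $|\rme^{\rmi ux}-\varphi_n(u)|$ over $[X_{j-1},X_j]$ is
always at most $2V_j$. If $V_j\le L$, it is at most
$L|\rme^{\rmi uX_j}-\varphi_n(u)|+L^2|u|$. Sum over $j$, and use the
Cauchy-Schwarz inequality together with
$n^{-1}\sum_j|\rme^{\rmi uX_j}-\varphi_n(u)|^2=1-|\varphi_n(u)|^2$. This gives
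\[
\frac1n\Big|\int_0^{X_n}\rme^{\rmi ux}\,dx-X_n\varphi_n(u)\Big|
\le L\sqrt{1-|\varphi_n(u)|^2}+L^2|u|+\frac2n\sum_{j=1}^nV_j\mathbf 1_{\{V_j>L\}} .
\]
The integral has modulus $X_n|\sinc(uX_n/2)|$, where $\sinc x=(\sin x)/x$ and
$\sinc0=1$. So if $|\varphi_n(u_n)|\to1$, then for every $L$
\begin{equation}\label{eq:sinc}
\mu\Big(1-\liminf_n|\sinc(u_nX_n/2)|\Big)\le L^2\limsup_n|u_n|+2\tau_L .
\end{equation}
Choose $L_0$, and then $\delta_0$, so that $L_0^2\delta_0+2\tau_{L_0}<\mu$. By
\eqref{eq:sinc} with $L=L_0$, the lower limit is positive. Hence $u_nX_n$ is
bounded, and $u_n\to0$. Letting $L\to\infty$ in \eqref{eq:sinc} now gives
$|\sinc(u_nX_n/2)|\to1$, that is, $u_nX_n\to0$.
\end{proof}

\subsection{An intermediary bound}

Let $\mathcal W=[2\pi\fmin,2\pi\fmax]$, $\omega_0=2\pi f_0$ and
$\delta=\min(\delta_0,\pi\fmin)$. For $\omega\in\mathcal W$, an open interval of
length $2\delta$ contains at most one multiple of $\omega$. Expand $s_\star$
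with respect to the period $1/f_0$:
\[
s_\star(x)=\sum_{p\in\zset}a_p\rme^{\rmi p\omega_0x}.
\]
Here $a_p=c_k(s_\star)$ if $pf_0=kf_\star$ for an integer $k$, and $a_p=0$
otherwise. For $u\in\rset$, define
\begin{equation}\label{eq:eta}
\eta_j(u)=Y_j\rme^{-\rmi uX_j}
-\sum_{p:\,|p\omega_0-u|<\delta}a_p\rme^{\rmi(p\omega_0-u)X_j},\qquad
\rho_n(u)=\frac1n\max_{l\le n}\Big|\sum_{j\le l}\eta_j(u)\Big| .
\end{equation}
The sum over $p$ has at most one term. Lemma~\ref{lem:mart} applies to
$\eta_j(u)$ with
$g(x)=\sum_{|p\omega_0-u|\ge\delta}a_p\rme^{\rmi(p\omega_0-u)x}$,
$b(x)=\rme^{-\rmi ux}$ and $A=1+\sum_p|a_p|$. Therefore
\begin{equation}\label{eq:rho}
\sup_{u\in\rset}\|\rho_n(u)\|_r\le C_r\,n^{-1/2}\qquad\text{for all }r\ge2 .
\end{equation}

\subsection{Proof of Eq.~\eqref{eq:cons}}\label{sec:cons}

Let $Z_n(\omega)\in\mathbb C^{K_n}$ have coordinates
$n^{-1}\sum_jY_j\rme^{-\rmi k\omega X_j}$, $1\le k\le K_n$. In the Euclidean
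norm, $\Lambda_n(f)=|Z_n(2\pi f)|^2$. Fix $\omega\in\mathcal W$, and say that
$k\in\{1,\dots,K_n\}$ and $p\in\zset$ are \emph{matched} if
$|p\omega_0-k\omega|<\delta$. Each $k$ and each $p$ is matched at most once, and
a matched $p$ is positive. Put
\[
D_n(\omega)=\sum_{p\ge1}|a_p|^2\kappa_{n,p}(\omega),\qquad
\kappa_{n,p}(\omega)=
\begin{cases}
|\varphi_n(p\omega_0-k\omega)|^2&\text{if $p$ is matched with $k$,}\\
0&\text{if $p$ is unmatched.}
\end{cases}
\]
By \eqref{eq:eta}, the $k$th coordinate of $Z_n(\omega)$ is within
$\rho_n(k\omega)$ of $a_p\varphi_n(p\omega_0-k\omega)$ if $k$ is matched with
$p$, and within $\rho_n(k\omega)$ of $0$ if $k$ is unmatched. On the grid
$\mathcal W_n=\mathcal W\cap(\omega_0+n^{-3}\zset)$, the triangle inequality
thus gives
\[
\big||Z_n(\omega)|-D_n(\omega)^{1/2}\big|\le\Delta_n
:=K_n^{1/2}\max_{\omega'\in\mathcal W_n,\;k\le K_n}\rho_n(k\omega').
\]
The maximum has $O(n^4)$ terms, so \eqref{eq:rho} yields
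$\PE[\Delta_n^r]=O(n^{4-\beta r/2})$. This is summable for large $r$, and hence
$\Delta_n\to0$ a.s.

The rest of the argument is pathwise, on an event of probability one. Let
$\omega_n\in\mathcal W_n$ be within $n^{-3}$ of $2\pi\hat f_n$. The map $Z_n$ is
Lipschitz with constant $K_n^{3/2}X_n\,n^{-1}\sum_j|Y_j|=O(n^{5/2})$. Since
$\hat f_n$ is a maximizer, $|Z_n(\omega_n)|\ge|Z_n(\omega_0)|-o(1)$, and so
\[
D_n(\omega_n)^{1/2}\ge D_n(\omega_0)^{1/2}-o(1).
\]
Now $D_n(\omega_0)=\sum_{p=1}^{K_n}|a_p|^2\to\sum_{p\ge1}|a_p|^2$, while all the
weights $\kappa_{n,p}$ lie in $[0,1]$. Consequently
$\kappa_{n,p}(\omega_n)\to1$ for every $p\ge1$ with $a_p\ne0$. For large $n$,
such a $p$ is therefore matched with an integer $k_{n,p}$, and
Lemma~\ref{lem:path} gives
\begin{equation}\label{eq:match}
n(p\omega_0-k_{n,p}\,\omega_n)\to0 .
\end{equation}
Let $\omega\in\mathcal W$ be a limit point of $(\omega_n)$. By \eqref{eq:match},
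$p\omega_0/\omega$ is a limit of integers, hence an integer, for every $p\ge1$
with $a_p\ne0$. As $a_{-p}=\bar a_p$, the function $s_\star$ is
$2\pi/\omega$-periodic, and the uniqueness of $f_0$ gives $\omega=\omega_0$. So
$\omega_n\to\omega_0$. Finally, fix one $p\ge1$ with $a_p\ne0$. Then
$k_{n,p}\to p$, so $k_{n,p}=p$ for large $n$, and \eqref{eq:match} becomes
$n(\omega_n-\omega_0)\to0$. This proves \eqref{eq:cons}.\qed

\subsection{Proof of Eq.~\eqref{eq:score}}\label{sec:score}

From now on the hypotheses of Theorem~\ref{theo:clt} are in force. Suppressing
the index $n$, put
\[
t_j=\frac1n\Big(X_j-\frac1n\sum_{l=1}^nX_l\Big),\qquad
w_j=\frac jn-\frac12,\qquad d_j=t_j-\mu w_j .
\]
The $t_j$ are nondecreasing and sum to zero. The strong law gives
$\max_{j\le n}|X_j-j\mu|=o(n)$, so $\max_{j\le n}|d_j|\to0$ a.s. In particular,
almost surely, the event $\Omega_n=\{\max_{j\le n}|t_j|\le\mu\}$ occurs for all
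large $n$.

Multiplying a sum in \eqref{eq:clsp} by a phase factor does not change its
modulus, and $Y_j\rme^{-\rmi k\omega_0X_j}=a_k+\eta_j(k\omega_0)$ by
\eqref{eq:eta}. Hence
\begin{equation}\label{eq:G}
G_n(\theta)=\sum_{k=1}^{K_n}|a_k\psi_k(\theta)+R_k(\theta)|^2,
\end{equation}
where, for all $k\ge1$,
\[
\psi_k(\theta)=\frac1n\sum_{j=1}^n\rme^{-\rmi k\theta t_j},\qquad
R_k(\theta)=\frac1n\sum_{j=1}^n\eta_j(k\omega_0)\,\rme^{-\rmi k\theta t_j}.
\]
Let $q\in\{0,1,2\}$. On $[-\mu,\mu]$, the function
$t\mapsto(-\rmi kt)^q\rme^{-\rmi k\theta t}$ is bounded by $Ck^q$ and has total
variation at most $Ck^q(1+k|\theta|)$. Write $\varrho_k=\rho_n(k\omega_0)$.
Since the $t_j$ are monotone, \eqref{eq:abel} shows that on $\Omega_n$
\begin{equation}\label{eq:deriv}
|\psi_k^{(q)}(\theta)|\le Ck^q,\qquad
|R_k^{(q)}(\theta)|\le Ck^q(1+k|\theta|)\,\varrho_k .
\end{equation}
Moreover $\PE[\varrho_k^2]\le C/n$ by \eqref{eq:rho}.

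We have $\psi_k(0)=1$. Because $\sum_jt_j=0$, we also have $\dot\psi_k(0)=0$ and
$\dot R_k(0)=-\rmi k\,n^{-1}\sum_jt_jY_j\rme^{-\rmi k\omega_0X_j}$. Thus, with
$\xi_j=\dot s_\star(X_j)Y_j$,
\[
\dot G_n(0)=2\re\sum_{k=1}^{K_n}\big(\bar a_k+\overline{R_k(0)}\big)\dot R_k(0),
\qquad
\frac1{n\omega_0}\sum_{j=1}^nt_j\xi_j=2\re\sum_{k=1}^\infty\bar a_k\dot R_k(0).
\]
The second identity is just the Fourier expansion of $\dot s_\star$. By
\eqref{eq:deriv}, on $\Omega_n$ these two quantities differ by at most
$C\sum_{k\le K_n}k\varrho_k^2+C\sum_{k>K_n}k|a_k|\varrho_k$. The expectation of
this bound is at most $CK_n^2/n+Cn^{-1/2}\sum_{k>K_n}k|a_k|=o(n^{-1/2})$. Since
$T_n=n^{-1/2}\sum_jw_j\xi_j$, it remains to show that
$\sum_jd_j\xi_j=o_p(\sqrt n)$.

The function $s_\star\dot s_\star$ has summable Fourier coefficients, and it has
mean zero because it is the derivative of $s_\star^2/2$. So
Lemma~\ref{lem:mart} applies to $\xi_j$ with $g=s_\star\dot s_\star$ and
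$b=\dot s_\star$, and $S_l=\sum_{j\le l}\xi_j$ satisfies
$\|S_l\|_2\le C\sqrt l$. By \eqref{eq:abel},
\[
\sum_{j=1}^nd_j\xi_j=d_nS_n-\frac1n\sum_{j<n}(V_{j+1}-\mu)S_j .
\]
The first term is $o_p(\sqrt n)$. In the second, $V_{j+1}$ is independent of
$\cF_j$. Split $V_{j+1}-\mu$ into the centered versions of $\min(V_{j+1},L)$ and
$(V_{j+1}-L)^+$. The first part gives orthogonal summands and contributes at
most $CL$ in $L^2$ norm. The second part contributes at most
$C\sqrt n\,\PE[(V_1-L)^+]$ in $L^1$ norm. With $L=n^{1/4}$, both bounds are
$o(\sqrt n)$.\qed

\subsection{Proof of Eq.~\eqref{eq:curv}}\label{sec:curv}

Expand the squares in \eqref{eq:G} and apply Leibniz's rule. By
\eqref{eq:deriv}, on $\Omega_n$,
\[
\sup_{|\theta|\le1}\Big|\ddot G_n(\theta)
-\sum_{k=1}^{K_n}|a_k|^2\frac{d^2}{d\theta^2}|\psi_k(\theta)|^2\Big|
\le C\sum_{k=1}^{K_n}\big(k^3|a_k|\varrho_k+k^4\varrho_k^2\big).
\]
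Since $\sum_kk|a_k|<\infty$, the right-hand side has expectation
$O(K_n^2n^{-1/2}+K_n^5n^{-1})=o(1)$. Next,
\[
-\frac{d^2}{d\theta^2}|\psi_k(\theta)|^2
=\frac{k^2}{n^2}\sum_{j,l=1}^n(t_j-t_l)^2\cos\big(k\theta(t_j-t_l)\big).
\]
On $\Omega_n$ this has modulus at most $4\mu^2k^2$. Recall that
$\hat\theta_n\to0$ and $\max_j|d_j|\to0$ a.s. So, for fixed $k$ and uniformly in
$|\theta|\le|\hat\theta_n|$, it converges a.s.\ to
$k^2\mu^2\int_0^1\!\int_0^1(x-y)^2\,dx\,dy=k^2\mu^2/6$. Dominated convergence in
$k$ then gives
\[
H_n=\frac{\mu^2}6\sum_{k\ge1}k^2|a_k|^2+o_p(1).
\]
This is \eqref{eq:curv}, because $J=2\omega_0^2\sum_{k\ge1}k^2|a_k|^2$.\qed

\subsection{Proof of Eq.~\eqref{eq:gauss}}\label{sec:gauss}

Apply the decomposition \eqref{eq:decomp} to $\xi_j=\dot s_\star(X_j)Y_j$. Here
$h$ is real, $c_0(h)=0$, and
$c_k(h)=c_k(s_\star\dot s_\star)/(1-\Phi(2\pi kf_\star))$ for $k\ne0$. The
telescoping part has bounded partial sums, so by \eqref{eq:abel}
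\[
T_n=n^{-1/2}\sum_{j=1}^nw_jm_j+O(n^{-1/2}).
\]
We check the conditions of (B) for $m_{n,j}=n^{-1/2}w_jm_j$. First,
$\sum_j\PE[m_{n,j}^4]=O(1/n)$ by Lemma~\ref{lem:mart}. Second,
$\PE[m_j^2|\cF_{j-1}]=v(X_{j-1})$, where
\[
v=\sigma_\star^2P(\dot s_\star^2)+P(h^2)-(Ph)^2 .
\]
Products and $P$ preserve summability of Fourier coefficients, so those of $v$
are summable. By Parseval's identity,
\[
c_0(v)=\sigma_\star^2J+\sum_{k\ne0}|c_k(h)|^2\big(1-|\Phi(2\pi kf_\star)|^2\big)
=\sigma_\star^2J+\Gamma .
\]
Lemma~\ref{lem:mart} with $g=v-c_0(v)$ and $b=0$ shows that
$\max_{l\le n}|\sum_{j\le l}(v(X_{j-1})-c_0(v))|=O_p(\sqrt n)$; the shift of
index only adds a bounded term. Using \eqref{eq:abel} with $y_j=w_j^2$, we get
\[
\sum_{j=1}^n\PE[m_{n,j}^2|\cF_{j-1}]
=\frac{c_0(v)}n\sum_{j=1}^nw_j^2+O_p(n^{-1/2})
=\frac{\sigma_\star^2J+\Gamma}{12}+o_p(1).
\]
Now (B) yields \eqref{eq:gauss}.\qed

\begin{thebibliography}{9}

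\bibitem{bb} I.~Berkes and B.~Borda.
Random walks on the circle and Diophantine approximation.
arXiv:2204.00274, 2022.

\bibitem{gl} M.~I. Gordin and B.~A. Lif\v{s}ic.
The central limit theorem for stationary Markov processes.
\emph{Soviet Math. Dokl.} 19 (1978), 392--394.

\bibitem{hh} P.~Hall and C.~C. Heyde.
\emph{Martingale Limit Theory and Its Application}.
Academic Press, New York, 1980.

\bibitem{hrr} P.~Hall, J.~Reimann and J.~Rice.
Nonparametric estimation of a periodic function.
\emph{Biometrika} 87 (2000), 545--557.

\bibitem{hannan} E.~J. Hannan.
The estimation of frequency.
\emph{J. Appl. Probab.} 10 (1973), 510--519.

\bibitem{lmr} C.~L\'evy-Leduc, E.~Moulines and F.~Roueff.
Frequency estimation based on the cumulated Lomb-Scargle periodogram.
arXiv:0801.0158, 2008.

\bibitem{qt} B.~G. Quinn and P.~J. Thomson.
Estimating the frequency of a periodic function.
\emph{Biometrika} 78 (1991), 65--74.

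\bibitem{reimann} J.~D. Reimann.
\emph{Frequency Estimation Using Unequally-Spaced Astronomical Data}.
Ph.D. thesis, University of California at Berkeley, 1994.

\bibitem{walker} A.~M. Walker.
On the estimation of a harmonic component in a time series with stationary
independent residuals.
\emph{Biometrika} 58 (1971), 21--36.

\end{thebibliography}

\end{document}
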